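\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\Alt}{\mathrm{A}}\newcommand{\Sy}{\mathrm{S}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GU}{\mathrm{GU}}\newcommand{\SU}{\mathrm{SU}}\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Or}{\mathrm{O}}\newcommand{\PO}{\mathrm{P\Omega}}
\newcommand{\ppd}{\mathrm{ppd}}\newcommand{\C}{\mathcal{C}}\newcommand{\F}{\mathbb{F}}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Unitary and orthogonal groups and the $s$-arc-transitivity of vertex-primitive digraphs}
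\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giudici and Xia asked in 2018 whether $s$ is bounded for finite vertex-primitive $s$-arc-transitive digraphs other than directed cycles, and they reduced the problem to almost simple groups. The bound $s\le2$ has since been obtained for alternating, linear, symplectic and exceptional socles. We prove it for unitary and orthogonal socles, the only infinite families left. Hence $s\le 2$ for every socle of Lie type, and the question has a positive answer: $s\le23$ always holds, and $s\le2$ unless the digraph is a direct power of a digraph arising from one of four sporadic groups.

\bigskip
\noindent{\bf Key words:} $s$-arc-transitive digraph, primitive group, unitary group, orthogonal group, group factorisation.\\
{\bf 2020 Mathematics Subject Classification:} 20B25, 20D06, 05C25.
\end{abstract}
\maketitle
\tableofcontents

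\section{Introduction}

By a \emph{digraph} $\Gamma$ we mean a finite set of vertices carrying a nonempty, irreflexive, antisymmetric relation $\to$. An \emph{$s$-arc} is a sequence $v_0\to v_1\to\dots\to v_s$. Given $G\le\mathrm{Aut}(\Gamma)$, we call $\Gamma$ \emph{$(G,s)$-arc-transitive} when $G$ has a single orbit on $s$-arcs, and \emph{$G$-vertex-primitive} when $G$ is primitive on the vertices. In a vertex-transitive digraph all in-degrees and out-degrees have a common value, the \emph{valency}, and transitivity on $s$-arcs passes to shorter arcs.

Weiss \cite{W} showed that $s\le7$ for $s$-arc-transitive graphs of valency at least $3$, while Praeger \cite{P} showed that digraphs obey no such bound. Primitive examples are scarce. Apart from directed cycles, the first ones with $s=2$ were found by Giudici, Li and Xia \cite{GLX17}, with $G=\PSL_3(p^2)$, and none is known with $s=3$. Giudici and Xia \cite[Question 1.1]{GX} asked whether $s$ is bounded in the primitive case, and proved that it is enough to consider almost simple groups $G$. The expected bound is $s\le2$.

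This bound has been established when the socle of $G$ is linear \cite{GLX19}, alternating \cite{PWY,Alt}, symplectic \cite{CGP25}, a Suzuki or small Ree group \cite{CGP23}, or a sporadic group other than $\mathrm{Co}_1$, $\mathrm{Fi}_{24}'$, $\mathbb B$ and $\mathbb M$ \cite{YFX}. Yin and Chen \cite{YC} proved it for the other exceptional groups except $E_7(q)$ and $E_8(q)$, and Chen and Yin \cite{CY} recently settled those two families. It also holds for Cayley digraphs \cite{LSWX}. As far as we know, no bound at all was available for unitary and orthogonal socles, so the question itself was still open. Our main result covers these groups.

\begin{theorem}\label{main}
Let $G$ be an almost simple group with socle $\PSU_n(q)$, where $n\ge3$, or $\PO^\varepsilon_n(q)$, where $n\ge7$. If $\Gamma$ is a $G$-vertex-primitive $(G,s)$-arc-transitive digraph, then $s\le2$.
\end{theorem}

Combined with the work just cited, this extends the bound of \cite[Theorem 1.1]{CY} to all groups of Lie type and answers the question.

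\begin{theorem}\label{all}
Let $\Gamma$ be a $G$-vertex-primitive $(G,s)$-arc-transitive digraph that is not a directed cycle.
\begin{enumerate}
\item[(a)] If $G$ is almost simple with socle of Lie type, then $s\le2$.
\item[(b)] If $s\ge3$, then $\Gamma$ is a direct power $\Sigma^m$, with $m\ge1$, of a $K$-vertex-primitive $(K,s)$-arc-transitive digraph $\Sigma$, where $K$ is almost simple with socle $\mathrm{Co}_1$, $\mathrm{Fi}_{24}'$, $\mathbb B$ or $\mathbb M$.
\item[(c)] In every case $s\le23$.
\end{enumerate}
\end{theorem}

Part (a) is sharp by \cite{GLX17}. There are only finitely many candidates for $\Sigma$ in (b). We do not exclude them here, and the constant in (c) is just a crude estimate for them. Nor do we classify the digraphs with $s=2$.

The proof rests on the fact that the cube of the valency divides the order of a vertex stabiliser, which was also exploited in \cite{YC}. The use of intersections of subspaces and of Scott's lemma follows \cite{GLX19}, and Lemma~\ref{full}(b) adapts the idea of \cite[Corollary 3.4]{GLX19}. We add some lemmas that treat whole families of stabilisers at once, and geometric arguments for stabilisers with soluble blocks or a normal torus. No new machine computation is needed.

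\section{Preliminary}

For a prime $r$ and a positive integer $x$, let $x_r=r^{\nu_r(x)}$ be the $r$-part of $x$. For a group $X$, let $\pi(X)$ be the set of primes dividing $|X|$, and let $X^{(\infty)}$ be the last term of its derived series. A subgroup $X$ of $T$ is \emph{full} if $\pi(X)=\pi(T)$. Classical groups and the types of their subgroups are denoted as in \cite{KL}. Throughout, $q=p^f$ with $p$ prime.

\subsection{Number-theoretic results}
Let $\ppd(p,e)$ be the set of primes dividing $p^e-1$ and no $p^i-1$ with $0<i<e$, with the convention $\ppd(2,6)=\{7\}$. By Zsigmondy's theorem this set is nonempty for $e\ge3$, and its members exceed $e$.

\begin{lemma}\label{num}
Let $r$ be a prime.
\begin{enumerate}
\item[(a)] $\nu_r(t!)\le(t-1)/(r-1)$ for all $t\ge1$.
\item[(b)] If $r$ is odd and divides $q^i-1$, then so does $rf_r$. If $q$ is odd, then $8f_2$ divides $q^2-1$.
\item[(c)] Let $T$ be a simple classical group over $\F_q$ (this includes $\PSU_m(q)$). Then $|T|_r\ge rf_r$ for $r\in\pi(T)$, and $|T|_2\ge4f_2$ unless $T=\PSL_2(4)$.
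\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Legendre's formula. Part (b) comes from lifting the exponent, since the order of $p$ modulo $r$ is prime to $r$. Part (c) follows from (b), the inequality $q\ge pf_p$ and the order formulae.
\end{proof}

\subsection{Group-theoretic results}
We use Scott's lemma \cite[Theorem 4.16]{PS}: a subdirect subgroup of a product of nonabelian simple groups is a direct product of diagonal subgroups, called \emph{strips}, with disjoint supports. The next statement is read off from Dickson's list of the subgroups of $\PSL_2(q)$.

\begin{lemma}\label{dickson}
Let $q\ge4$, and let $X$ be a proper subgroup of $T=\PSL_2(q)$ whose order is divisible by every odd prime in $\pi(T)$. Then either $q=9$ and $X\cong\Alt_5$, or $q$ is a Mersenne prime and $N_T(X)$ lies in a Borel subgroup.
\end{lemma}

\begin{lemma}\label{lps}
Let $I$ be the isometry group of a unitary, symplectic or orthogonal space over $\F_q$ whose associated projective group $T=\PO'$ is nonabelian simple. If $X$ is a full maximal subgroup of $T$, then $(T,X)$ appears in Table~\ref{tab}, and the prime $r$ given there satisfies
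\[|T:X|_r^3\ge r\,(2f)_r\,|I|_r.\]
\end{lemma}
\begin{proof}
The list is \cite[Corollary 5]{LPS00}; see also \cite[Section 2]{BC}. When $r$ is given as a primitive prime divisor, and also for $\Omega_8^+(2)$, we have $r\nmid2f$ and $|I|_r=|T:X|_r^2$. For $\PSp_4(q)$ with $q$ odd we have $|I|_p=q^4$ and $|T:X|_p\ge q^2$. The other rows involve only finitely many groups and are immediate.
\end{proof}

\begin{table}[ht]
\caption{Full maximal subgroups}\label{tab}
\begin{tabular}{lll}
\toprule
$T$&$X$&$r$\\
\midrule
$\Omega_{2l+1}(q)$, with $l\ge4$ even and $q$ arbitrary&type $\Or^-_{2l}(q)$&in $\ppd(p,lf)$\\
$\PO^+_{2l}(q)$, with $l\ge4$ even&$\Omega_{2l-1}(q)$&in $\ppd(p,lf)$\\
$\Sp_4(q)$, with $q\ge4$ even&$\SL_2(q^2).2$&in $\ppd(2,2f)$\\
$\PSp_4(q)$, with $q\ge5$ odd&$\PSL_2(q^2).2$, or $\Alt_7$ if $q=7$&$p$\\
$\Alt_6$&$\Alt_5$&$3$\\
$\Alt_8$&$\Alt_7$&$2$\\
$\Omega_8^+(2)$&$2^6{:}\Alt_8$, $\Alt_9$&$5$\\
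$\Sp_6(2)$&$\Sy_8$&$3$\\
$\PSU_3(3)$&$\PSL_2(7)$&$3$\\
$\PSU_3(5)$&$\Alt_7$&$5$\\
$\PSU_4(2)$&$2^4{:}\Alt_5$, $\Sy_6$&$3$\\
$\PSU_4(3)$&$\PSL_3(4)$, $\Alt_7$&$3$\\
$\PSU_5(2)$&$\PSL_2(11)$&$2$\\
$\PSU_6(2)$&$\mathrm M_{22}$&$2$\\
\bottomrule
\end{tabular}
\end{table}

Here $\Omega_{2l+1}(q)\cong\Sp_{2l}(q)$ for even $q$. Let $\mathcal E$ consist of $\Alt_6$, $\mathrm M_{12}$, the groups $\Sp_4(q)$ with $q\ge4$ even, and the groups $\PO_8^+(q)$.

\begin{lemma}\label{fact}
Suppose that an almost simple group with socle $T$ is a product $XY$ of two subgroups, neither containing $T$.
\begin{enumerate}
\item[(a)] If $X\cap T$ and $Y\cap T$ are full in $T$, then $T\in\mathcal E$.
\item[(b)] If $X\cong Y$, then $X\cap T$ and $Y\cap T$ are full in $T$.
\item[(c)] If $T=\PO_m^-(q)$ with $q$ odd and $m\ge4$, and some $r\in\ppd(p,mf)$ divides both $|X|$ and $|Y|$, then $T\cong\Alt_6$ and $X\cap T\cong Y\cap T\cong\Alt_5$.
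\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is contained in \cite[Theorem 1.1]{BP}, and (b) in \cite[Proposition 3.3]{GLX19}. For (c), inspect \cite[Tables 1--3]{LPS90}, using \cite{LPS96} to pass to a maximal factorisation. Unless $T\cong\Alt_6$, one factor has order prime to $r$. For $\Alt_6$ we have $r=5$, and both factors also need order divisible by $3$.
\end{proof}

\subsection{Graph-theoretic results}

\begin{lemma}\label{graph}
Let $\Gamma$ be a $G$-vertex-primitive $(G,s)$-arc-transitive digraph of valency $k$, not a directed cycle, with $s\ge2$ and an $s$-arc $v_0\to\dots\to v_s$.
\begin{enumerate}
\item[(a)] $k\ge3$, and $k^s$ divides $|G_{v_0}|$.
\item[(b)] $G_{v_1\dots v_i}=G_{v_0\dots v_i}G_{v_1\dots v_{i+1}}$ for $1\le i<s$.
\item[(c)] Every nontrivial normal subgroup of $G$ is transitive on $(s-1)$-arcs.
\item[(d)] $\Gamma$ has at least $30\,758\,154\,560$ vertices.
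\end{enumerate}
\end{lemma}
\begin{proof}
For $k\ge3$ see \cite[Lemma 2.13]{GLX19}. The divisibility holds because $G_{v_0}$ is transitive on the $k^s$ $s$-arcs starting at $v_0$. Parts (b) and (c) are \cite[Lemma 2.2 and Corollary 2.11]{GX}, and (d) is the main theorem of \cite{YFX}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We assume the following throughout this section, and show that it is contradictory.

\begin{hypothesis}\label{hyp}
The group $G$ is almost simple with socle $L=\PSU_n(q)$, $n\ge3$, or $L=\PO_n^\varepsilon(q)$, $n\ge7$. The digraph $\Gamma$ is $G$-vertex-primitive and $(G,3)$-arc-transitive, of valency $k$. We fix a $2$-arc $u\to v\to w$ and $g\in L$ with $u^g=v$ and $v^g=w$, and we put
\[H=G_v,\qquad A=G_{uv},\qquad B=G_{vw}=A^g,\qquad D=A\cap B.\]
\end{hypothesis}

The element $g$ exists by Lemma~\ref{graph}(c). Reversing all arcs interchanges $A$ and $B$, and this is what we mean by \emph{symmetry}. An orthogonal group of odd dimension in characteristic $2$ is symplectic and is covered by \cite{CGP25}, so we take $q$ odd in that case. By Lemma~\ref{graph}(d),
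\begin{equation}\label{small}
L\notin\{\PSU_3(3),\ \PSU_3(5),\ \PSU_4(2),\ \PSU_4(3),\ \PSU_6(2),\ \Omega_8^+(2)\}.
\end{equation}
Let $V$ be the natural module, let $\Omega$ be $\SU(V)$ or $\Omega(V)$, and let $\widehat A$ be the preimage of $L_{uv}$ in $\Omega$.

Suppose first that $G$ contains no triality automorphism. Then we may assume that $G$ acts semilinearly on $V$. By Aschbacher's theorem \cite[Theorem 1.2.1]{KL}, either $H$ is almost simple, which \cite[Corollary 3.4]{GLX19} rules out, or $H$ belongs to one of the following classes.
\begin{itemize}
\item[$\C_1$:] The stabiliser of a totally singular or nondegenerate subspace, or type $\Sp_{n-2}(q)$.
\item[$\C_2$:] The stabiliser of an orthogonal sum of isometric subspaces, or of two similar non-isometric subspaces, or type $\GL_{n/2}$.
\item[$\C_3$:] Type $\GU_m(q^b)$, or $\Or_m(q^b)$ with $m\ge3$, or $\GU_{n/2}(q)$ in an orthogonal group.
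\item[$\C_4$, $\C_7$:] The stabiliser of a tensor decomposition.
\item[$\C_5$:] A subfield subgroup, or type $\Sp_n(q)$ or $\Or_n(q)$ in a unitary group.
\item[$\C_6$:] The normaliser of a group of symplectic type.
\end{itemize}
We take the structure and order of these subgroups from \cite[Chapter 4]{KL}. The stabilisers arising when $G$ contains a triality are listed in Subsection~\ref{triality}.

\subsection{General reductions}

\begin{lemma}\label{basic}
Let $L\le M\le G$.
\begin{enumerate}
\item[(a)] $M_v=M_{uv}M_{vw}$, with both factors of index $k$. Also $B=DD^g$, and $k^3$ divides $|H|$.
\item[(b)] If $N$ is subnormal in $H$, then $|N:N\cap A|$ and $|N:N\cap B|$ divide $k$.
\item[(c)] The element $g$ normalises no nontrivial normal subgroup of $M_v$. If $1\ne N\trianglelefteq H$, then $N^g$ is not normal in $H$.
\item[(d)] Let $M_v$ act on a set in which $M_{uv}$ fixes $\alpha$ and $M_{vw}$ fixes $\beta$. Then $M_v$ is transitive on $\alpha^{M_v}\times\beta^{M_v}$. In particular, if $\beta\in\alpha^{M_v}$, then $M_v$ fixes $\alpha$.
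\item[(e)] If $M_v$ acts transitively as $\Alt_t$ or $\Sy_t$ on $t$ points, then $M_{uv}$ or $M_{vw}$ is transitive on them.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) comes from Lemma~\ref{graph}, part (b) follows by induction along a subnormal series, and (d) follows from (a). The first claim in (c) holds because $\langle M_v,g\rangle=M$ acts faithfully; see \cite[Lemma 2.14]{GLX19}. For the second, maximality gives $N_G(N)=H$, so $N_G(N^g)=G_w\ne H$. Two nonempty sets of at most $t/2$ points can be moved so as to meet, and also so as to be disjoint, so (d) implies (e).
\end{proof}

\begin{lemma}\label{full}
Let $R\le K$ be normal subgroups of $H$ such that $T=K/R$ is nonabelian simple. Let $X_A$ and $X_B$ be the images of $K\cap A$ and $K\cap B$ in $T$.
\begin{enumerate}
\item[(a)] If $|H|_r<|T|_r^3$ for all $r\in\pi(T)$, then $X_A$ and $X_B$ are full.
\item[(b)] If $X_A$ and $X_B$ are full and proper, then $T\in\mathcal E$. If moreover $K$ is quasisimple and $T\ne\mathrm M_{12}$, then $P_A=(K\cap A)^{(\infty)}$ and $P_B=(K\cap B)^{(\infty)}$ satisfy $P_A^g\ne P_B$.
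\end{enumerate}
\end{lemma}
\begin{proof}
In (a) we have $k_r<|T|_r$, so Lemma~\ref{basic}(b) applies.

In (b), let bars denote images in the almost simple group $H/C_H(T)$. Since $X_A$ is normal in $\overline A$ and $X_B$ is normal in $\overline B$, neither factor of $\overline H=\overline A\,\overline B$ contains $T$. So $T\in\mathcal E$ by Lemma~\ref{fact}(a).

Let $T\ne\mathrm M_{12}$, and take $r$ from Table~\ref{tab}. Then $r\nmid|\mathrm{Out}(T)|$, and every proper full subgroup of $T$ has $r$-part at most $|T|_r^{1/2}$. Hence $|\overline A\cap\overline B|_r=1$, and $D$ induces an $r'$-group on $K$. If $P_A^g=P_B$, then both $D$ and $D^g$ induce $r'$-groups on $P_B$, and so does $B=DD^g$.

On the other hand, Lemmas~\ref{dickson} and~\ref{lps} show that $X_B^{(\infty)}$ is $\Alt_5$, $\SL_2(q^2)$ or $\Omega_7(q)$, except that for $T=\Omega_8^+(2)$ it has one of $\Alt_7,\Alt_8,\Alt_9,\Sp_6(2)$ as a composition factor. In each case $P_B$ has a nonabelian composition factor of order divisible by $r$. This is a contradiction.
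\end{proof}

\begin{corollary}\label{one}
Suppose that $K=H^{(\infty)}$ is quasisimple and $K/Z(K)\ne\mathrm M_{12}$. Then $X_A$ and $X_B$ are not both full, and $L_v$ is not almost simple.
\end{corollary}
\begin{proof}
If $K$ lies in $A$ or $B$, then $K^g=K$, against Lemma~\ref{basic}(c). So $X_A$ and $X_B$ are proper. As $P_A=A^{(\infty)}$ and $P_B=B^{(\infty)}$, we have $P_A^g=P_B$, and Lemma~\ref{full}(b) gives the first claim. The second follows by applying Lemma~\ref{fact}(b) to $L_v=L_{uv}L_{vw}$.
\end{proof}

\begin{lemma}\label{two}
Suppose that $H^{(\infty)}=K_1K_2$ is a central product of quasisimple groups with isomorphic simple quotients, and that no $K_i\cap A$ or $K_i\cap B$ is central in $K_i$. Then no $K_i$ lies in $A$ or in $B$.
\end{lemma}
\begin{proof}
Suppose that $K_1\le A$, so that $K_1^g$ is a component of $B$. If $K_1^g$ is neither $K_1$ nor $K_2$, then it projects onto both simple quotients. It also centralises the subnormal subgroup $K_1\cap B$, which is therefore central. So $K_1^g\in\{K_1,K_2\}$. By Lemma~\ref{basic}(c), $H$ must interchange $K_1$ and $K_2$, and hence $A$ or $B$ does. That group then contains $K_1K_2$, so $g$ normalises $K_1K_2$, a contradiction.
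\end{proof}

\begin{lemma}\label{wreath}
Let $I$ and $T$ be as in Lemma~\ref{lps}, and let $t\ge2$. The following cannot all hold:
\begin{enumerate}
\item[(i)] $H$ has a normal subgroup $N$ that is a central product of $t$ quasisimple groups with quotient $T$;
\item[(ii)] $H$ permutes them transitively as $\Alt_t$ or $\Sy_t$, with kernel soluble modulo $N$;
\item[(iii)] $|H|$ divides $(2,q)f\,t!\,|I|^t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that they hold. By symmetry, $A$ is transitive on the $t$ factors. Let $Y$ be the image of $A\cap N$ in $T^t$, and let $X$ be one of its projections. Then $|T:X|^{3t}$ divides $|H|$. Put $c=|I|/|T|$, which divides $8$ or $(q+1)^2$. The order formulae give $c_r\le|T|_r$ for odd $r$, and $c_2\le2|T|_2$, with $c_2\le2$ if $q$ is even.

If some $r\in\pi(T)$ does not divide $|X|$, then
\[|T|_r^{2t}\le c_r^t\,\big((2,q)f\,t!\big)_r.\]
The right side is at most $|T|_r^tr^{t-1}f_r$ if $r$ is odd. For $r=2$ it is at most $|T|_2^t2^{2t-1}f_2$ if $q$ is odd, and at most $4^tf_2$ if $q$ is even. Each bound is less than $|T|_r^{2t}$ by Lemma~\ref{num}(c). So $X$ is full. If $X\ne T$, then Lemma~\ref{lps} gives a prime $r$ with $|T:X|_r^{3t}\ge(r(2f)_r|I|_r)^t>|H|_r$. Hence $X=T$, and $Y$ is a product of strips of equal length.

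Choose an odd prime $r\in\pi(T)$ not dividing $c$. In the unitary case one can take $r=p$ if $q$ is odd, a prime divisor of $q-1$ if $q>2$ is even, and $r=5$ if $q=2$. If the strips have length at least $2$, then $k_r\ge|T|_r^{t/2}$, so $|T|_r^{t/2}\le(f\,t!)_r<f_rr^{t/2}$. This contradicts Lemma~\ref{num}(c). Thus $N\le A$.

Now $B$ is transitive on the factors of $N^g$, so either $N^g=N$ or $N^g\cap N$ is central in $N^g$. The first contradicts Lemma~\ref{basic}(c). The second makes $T^t$ a section of $\Sy_t$, which is impossible as $2^t\nmid t!$.
\end{proof}

Part (b) of the next lemma is a form of \cite[Lemmas 2.13 and 2.14]{YC}.

\begin{lemma}\label{affine}
{\rm(a)} Let $E\le L_v$ be a nontrivial elementary abelian normal subgroup of $H$ with $|E|^3\nmid|H|$. If $L_{uv}$ or $L_{vw}$ is irreducible on $E$, then $L_v/E$ has a subgroup isomorphic to $E$.

{\rm(b)} $H$ has no nontrivial normal Sylow subgroup that is cyclic or a product of two isomorphic cyclic groups.
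\end{lemma}
\begin{proof}
(a) Say $L_{uv}$ is irreducible. As $|E|\nmid k$, we have $E\cap A\ne1$, and so $E\le A$. Then $E^g$ is a minimal normal subgroup of $L_{vw}$ different from $E$, whence $E^g\cap E=1$.

(b) If such a Sylow $r$-subgroup has exponent $\rho$, then $k_r<\rho$. So $A$ contains all elements of order $r$ in $H$, and $g$ normalises the subgroup they generate.
\end{proof}

\subsection{Stabilisers of subspaces}
Here $L_v$ is the stabiliser of a subspace $U$ of dimension $m$. We identify the vertices with the $L$-orbit of $U$, writing $u=U'$, $v=U$ and $w=U''$. Note that $g$ maps $U\cap U'$ to $U\cap U''$.

\begin{lemma}\label{par}
The subspace $U$ is not totally singular. This holds even if $G$ contains a triality.
\end{lemma}
\begin{proof}
Suppose that it is. Then $L_v$ induces at least $\SL(U)$ on $U$. The subspaces $U\cap U'$ and $U\cap U''$ have equal dimension, so both are zero by Lemma~\ref{basic}(d). The subspaces $U\cap U'^\perp$ and $U\cap U''^\perp$ also have equal dimension, since the form has the same rank on $U'\times U$ as on $U\times U''$. So they are both $0$ or both $U$.

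In the first case $U'$ and $U''$ are opposite to $U$, and hence conjugate under the unipotent radical of $L_v$. By Lemma~\ref{basic}(d), $L_v$ then fixes $U'$, which is absurd. In the second case $U+U'$ is totally singular, and $L$ induces $\SL(U+U')$ on it. So some element of $L$ interchanges $u$ and $v$, contrary to antisymmetry.
\end{proof}

\begin{lemma}\label{nondeg}
The subspace $U$ is not a nondegenerate subspace that is non-isometric to $U^\perp$.
\end{lemma}
\begin{proof}
Suppose that it is. We may assume that $m\ge n/2$, and that $U$ has minus type if $m=n/2$ is even.

Let $V$ be orthogonal and $m=n-1$. Then $U^\perp=\langle x\rangle$ and $U'^\perp=\langle y\rangle$, where $x$ and $y$ have the same norm. One of $x\pm y$ is nonsingular, and its reflection interchanges $\langle x\rangle$ and $\langle y\rangle$. Multiplying by an isometry supported on a nondegenerate plane of $\langle x,y\rangle^\perp$, we obtain an element of $\Omega$ interchanging $u$ and $v$, a contradiction.

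In all other cases $L_v$ induces the whole isometry group on $U$. By Witt's lemma and Lemma~\ref{basic}(d), the proper subspace $U\cap U'$ of $U$ is $L_v$-invariant, and hence zero. So $m=n/2$ and $V$ is orthogonal. Any $x\in\Omega(U)\cap\widehat A$ satisfies $[U',x]\le U\cap U'=0$. Thus $x$ centralises $U'+U^\perp$, and
\begin{equation}\label{comm}
[V,x]\le U\cap U'^\perp\ne U.
\end{equation}

Suppose that $(q,m)\ne(2,6)$. Put $e=2\lfloor m/2\rfloor$ and take $r\in\ppd(p,ef)$. Then $|H|_r\le|\Omega(U)|_r^2$, so we can choose $x$ of order $r$. The space $[V,x]$ is nondegenerate of minus type and dimension $e$. By \eqref{comm}, $m$ is odd and $U\cap U'^\perp$ is a hyperplane of $U$ of minus type. By symmetry the same is true of $U\cap U''^\perp$, which contradicts Lemma~\ref{basic}(d).

Let $(q,m)=(2,6)$. Since $U^\perp\cap U'^\perp=0$, the argument for \eqref{comm} also applies to $U^\perp$, which has plus type. So $\Omega(U^\perp)\cap\widehat A$ fixes a nonzero vector of $U^\perp$. These vectors form orbits of lengths $28$ and $35$, so $7\mid k$. But $|H|_7=7$.
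\end{proof}

\subsection{Stabilisers of orthogonal decompositions}\label{decomp}
In this subsection $v$ is a decomposition $V=V_1\perp\dots\perp V_t$ into $t\ge2$ isometric $m$-spaces, its \emph{blocks}, and $I$ is the isometry group of $V_1$. We allow $G$ to contain a triality if the type is $\Or_2^\pm(q)\wr\Sy_4$ or $\Or_4^+(q)\wr\Sy_2$. We have that
\begin{equation}\label{order}
|H|\ \text{ divides }\ (2,q)f\,t!\,|I|^t,
\end{equation}
with an extra factor $3$ on the right in the presence of a triality. We may assume that $L\ne\PO_8^+(3)$, since there $|L_v|\ge768$ and Lemma~\ref{graph}(d) applies.

The group $L_v$ acts transitively on the blocks as $\Alt_t$ or $\Sy_t$. By symmetry and Lemma~\ref{basic}(e), we assume that $L_{uv}$ is transitive on them. It follows that \emph{$u$ and $v$ have no block in common}.

If $\Omega(V_1)'$ is quasisimple, then Lemma~\ref{wreath} gives a contradiction. If $I$ is $\GU_2(2)$, $\Or_2^+(2)$, $\Or_2^+(3)$, $\Or_3(3)$ or $\Or_4^+(2)$, then $H$ is not maximal. Indeed, each block then carries a canonical set of smaller subspaces: its nonsingular points in the first three cases, its orthogonal frame of three points of the same type in the fourth, and its two anisotropic planes in the last. The stabiliser of the set of all these subspaces is larger than $H$. The next three lemmas cover what remains.

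\begin{lemma}\label{blocks}
$I$ is not $\GU_2(3)$, $\GU_3(2)$, or $\Or_4^+(q)$ with $q\ge3$.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $N=\prod_i\Omega(V_i)$. We single out normal subgroups $Q_\alpha$ of $N$. These are the group $\mathrm Q_8$ in each $\SU_2(3)$, the group $3^{1+2}$ in each $\SU_3(2)$, the two normal groups $\mathrm Q_8$ in each $\Omega_4^+(3)$, and the two normal groups $\SL_2(q)$ in each $\Omega_4^+(q)$ with $q\ge4$. The orbits of $L_{uv}$ on the indices $\alpha$ have length $t$ or $2t$.

\smallskip
\textsc{Claim.} No $Q_\alpha$ lies in $\widehat A$.

Suppose that $Q_\alpha\le\widehat A$, and let $V_i=[V,Q_\alpha]$. An element $x$ that moves a block of $u$ has $\dim[V,x]\ge m$, with equality only if $x^2=1$. Since $Q_\alpha$ is generated by elements of order greater than $2$, it fixes every block $V_j'$ of $u$. So $V_i$ is the orthogonal sum of the submodules $[V_j',Q_\alpha]$, each of which is therefore nondegenerate. But every proper $Q_\alpha$-submodule of $V_i$ is totally singular. Hence $V_i$ is a block of $u$, a contradiction.

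\smallskip
\noindent{\bf Case 1.} $I=\Or_4^+(q)$ with $q\ge4$.

Put $T=\PSL_2(q)$, so that $|H|$ divides $3f\,t!\,16^t|T|^{2t}$, and divides $3f\,t!\,8^t|T|^{2t}$ if $q$ is odd. For odd $r\in\pi(T)$ we have $(3f\,t!)_r<|T|_r^t$, and so
\begin{equation}\label{kr}
k_r<|T|_r^t.
\end{equation}
Let $Y\le T^{2t}$ be the image of $\widehat A\cap N$. By \eqref{kr}, each projection of $Y$ has order divisible by every odd prime in $\pi(T)$. Let $J$ be the set of coordinates on which $Y$ is not onto, so that $|J|\in\{0,t,2t\}$. On the other coordinates $Y$ induces a product of strips. None has length $1$, for otherwise $Y$ would contain that factor $T$, against the Claim.

If $J$ is empty or $q=9$, it follows that $|T|_3^t$ divides $k$, contradicting \eqref{kr}. By Lemma~\ref{dickson}, $q=2^a-1$ is prime with $a\ge3$, and each coordinate in $J$ contributes $2^a=|T|_2$ to the index of $Y$. Hence $\nu_2(k)\ge3at/2$. This gives $9at/2\le(2a+4)t$, which is false.

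\smallskip
\noindent{\bf Case 2.} $I$ is soluble.

Let $Q=\prod Q_\alpha$ and $\overline Q_\alpha=Q_\alpha/Z(Q_\alpha)$. Let $C$ be the image of $\widehat A\cap N$ in $N/Q$, and let $Y$ be the image of $\widehat A\cap Q$ in $\bigoplus\overline Q_\alpha$. The latter is a completely reducible $C$-module, and $|N/Q:C|\cdot|\bigoplus\overline Q_\alpha:Y|$ divides $k$. Call $\alpha$ \emph{good} if $\overline Q_\alpha$ is $C$-irreducible, and let $e$ be the number of isomorphism types among the good modules.

If $\alpha$ is good and $\overline Q_\alpha\le Y$, then commutators of $\widehat A\cap Q$ with $\widehat A\cap N$ generate a group containing $Q_\alpha$, against the Claim. So $|\overline Q_\alpha|^e$ divides the index of $Y$. Isomorphic modules have the same kernel, so $|C|\le3^e$ when $Q_\alpha\cong\mathrm Q_8$. For $\GU_3(2)$ we get $|C|\le8^e2^{e'}$, where $e'$ is the number of indices that are not good. If $L_{uv}$ is transitive on the indices, then $e$ is zero or divides their number.

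For $\GU_2(3)$ we have $\nu_2(|H|)<6t$ and $\nu_3(|H|)<3t/2$. If $e=t$, then $\nu_2(k)\ge2t$. Otherwise $e\le t/2$ and $\nu_3(k)\ge t/2$. Both are impossible.

For $\GU_3(2)$ we have $\nu_2(|H|)\le4t$ and $\nu_3(|H|)<9t/2$. If $e=t$, then $\nu_3(k)\ge2t$. Otherwise $|C|\le8^{t/2}$ and $\nu_2(k)\ge3t/2$. Again both are impossible.

For $\Or_4^+(3)$ we have $\nu_2(|H|)<8t$ and $\nu_3(|H|)<5t/2$. As $\nu_3(k)\ge2t-e$, we get $e>t$. If $L_{uv}$ is transitive on the $2t$ indices, then $e=2t$ and $\nu_2(k)\ge4t$, which is too large. Otherwise $L_{uv}$ preserves a set consisting of one index from each block. Products of reflections in two different blocks show that the $L_v$-orbit of this set has length divisible by $2^{t-1}$. Since $N$ fixes the set, $\nu_2(k)\ge t-1+2e>3t$, which is again too large.
\end{proof}

\begin{lemma}\label{torus}
$I$ is not $\GU_1(q)$. If $I=\Or_2^\epsilon(q)$, then $q-\epsilon$ is a power of $2$ and $t\ge5$.
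\end{lemma}
\begin{proof}
Put $z=q+1$ or $z=q-\epsilon$ respectively, so that $z\ge3$. Each vertex $x$ determines a maximal torus $\mathbf T_x$ of the adjoint algebraic group, acting on each block by scalars or rotations. Let $M=G\cap\mathrm{Inndiag}(L)$ and $\Theta_x=M\cap\mathbf T_x$. Then $M_v/\Theta_v$ is the Weyl group $W$, which is $\Sy_n$ or $W(D_t)$.

\smallskip
\textsc{Claim.} $\Theta_u\cap\Theta_v=1$.

Let $X=\Theta_u\cap\Theta_v$. Both $X$ and $X^g=\Theta_v\cap\Theta_w$ lie in $\mathbf T_v$. Conjugate subsets of a maximal torus are conjugate under the Weyl group, so $X^g=X^h$ for some $h\in M_v$. By Lemma~\ref{basic}(d), $X$ is normal in $M_v$. Then $X^g=X$, and $X=1$ by Lemma~\ref{basic}(c).

\smallskip
Let $\overline A$ and $\overline B$ be the images of $M_{uv}$ and $M_{vw}$ in $W$, and put $\tau=|\Theta_v|$ and $\alpha=|\Theta_v\cap A|$. By the Claim, $\Theta_v\cap A$ embeds in $M_u/\Theta_u$. Conjugating by $g$, we identify it with an abelian normal subgroup $Y$ of $\overline B$. Since $k=|W:\overline A|\,\tau/\alpha$,
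\begin{equation}\label{tor}
\tau^2\,|W:\overline A|^3\ \text{ divides }\ \alpha^3\,|W|\,|G:M|.
\end{equation}
Recall that an abelian $r$-subgroup of $\Sy_t$ has order at most $r^{\lfloor t/r\rfloor}$.

\smallskip
\noindent{\bf Case 1.} $I=\GU_1(q)$.

Here $z^{n-1}/(n,z)$ divides $\tau$. Let $r$ be a prime dividing $z$, and put $a=\nu_r(z)$ and $\delta=\nu_r((n,z))$. Then \eqref{tor} gives
\begin{equation}\label{uni}
2(n-1)a-2\delta\le3\lfloor n/r\rfloor+\nu_r(n!)+\nu_r(2f).
\end{equation}
Let $r$ be odd, so that $\nu_r(f)\le a-1$. If $r\nmid n$, then $2n-2\le3\lfloor n/r\rfloor+\nu_r(n!)$, which is false. So $r\mid n$, and $\delta\le a$ gives $2n-4\le3n/r+(n-1)/(r-1)$. This forces $r=3$ and $n\in\{3,6\}$, and then \eqref{uni} gives $a=1$. Thus the odd part of $z$ is $1$ or $3$, and $f=1$ by Zsigmondy's theorem.

If $n=6$ and $3\mid z$, then \eqref{tor} requires $\alpha_3=9$. In that case $\overline B$ normalises a Sylow $3$-subgroup of $\Sy_6$, so $5\mid k$, whereas $|H|_5=5$. If $4\mid z$, then the right side of \eqref{uni} for $r=2$ is at most $5n/2$, which forces $n=4$ and $a=2$. So $(n,q)$ is $(3,2)$, $(3,5)$ or $(4,3)$. The first group is not simple, and the others are excluded by \eqref{small}.

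\smallskip
\noindent{\bf Case 2.} $I=\Or_2^\epsilon(q)$.

Here $z^t$ divides $4\tau$, and $|G:M|$ divides $6f$. If an odd prime $r$ divides $z$ and $a=\nu_r(z)$, then \eqref{tor} gives $2ta\le t+(t-1)/2+a$, which is false. So $z$ is a power of $2$, and $q$ is a prime or $9$.

It remains to exclude $t=4$. In this case $|W|=192$, $\mathbf O_2(W)=2_+^{1+4}$ and $W/\mathbf O_2(W)\cong\Sy_3$. As $|H|_3\le9$, we have $3\nmid k$, so $3$ divides $|\overline A|$ and $|\overline B|$. The $2$-group $Y$ is normalised by an element of order $3$, so it lies in $\mathbf O_2(W)$, and $\alpha\le8$. Now \eqref{tor} gives $\tau^2|W:\overline A|^3\le2^{16}f$. Hence $z=4$, $f=1$ and $|W:\overline A|\le2$. By symmetry both $\overline A$ and $\overline B$ contain $W'$, and so they contain $\mathbf O_2(W)$.

Also $Y\ne1$ by \eqref{tor}, so $Y$ contains $Z(\mathbf O_2(W))=Z(W)$. The corresponding involution of $\Theta_v$ is centralised by $M_{uv}$, and hence by $W'$. However, the involutions of $\mathbf T_v$ are the nonzero elements of $\Lambda/2\Lambda$, where $\Lambda=\mathbb Z^4+\mathbb Z(\frac12,\frac12,\frac12,\frac12)$. A class fixed by the even sign changes has an integral representative, and such a class is fixed by $\Alt_4$ only if it is zero. This is a contradiction.
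\end{proof}

\begin{lemma}\label{frames}
$I$ is not $\Or_1(q)$ or $\Or_2^\pm(q)$.
\end{lemma}
\begin{proof}
Suppose otherwise. If $m=1$, then $q=p$ and $t=n\ge7$. If $m=2$, then $|I|=2z$ with $z=2^a\ge4$, and $t\ge5$ and $\nu_2(f)\le a-2$, by Lemma~\ref{torus}. In both cases $|H|_r=(t!)_r$ for every odd prime $r$.

We first show that $L_{uv}$ induces at least $\Alt_t$ on the blocks of $v$. If $t\le7$, then $k$ is a power of $2$, and $\Alt_t$ has no proper subgroup of $2$-power index. If $t\ge8$, take a prime $r$ with $t/2<r\le t-3$. Then $r\nmid k$, so the transitive group induced by $L_{uv}$ contains an $r$-cycle. It is therefore primitive, and Jordan's theorem applies. Since $L_{vw}\cong L_{uv}$ and $I$ is soluble, $L_{vw}$ also induces at least $\Alt_t$ on the blocks of $v$. Equivalently, $L_{uv}$ does so on the blocks of $u$.

Let $E\le\Omega$ consist of the elements acting as $\pm1$ on each $V_i$. It contains the group $E_0$ of even sign changes. The $\Alt_t$-submodule $E\cap\widehat A$ either contains $E_0$ or lies in $\langle-1\rangle$.

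Suppose that it contains $E_0$. As a normal $2$-subgroup of $\widehat A$, the group $E_0$ fixes each block of $u$. The $V_i$ are the distinct eigenspaces of $E_0$, so each block of $u$ is the sum of its intersections with them. Since there is no common block, $m=2$ and each block of $u$ meets exactly two of the $V_i$. This gives a nonempty $\Alt_t$-invariant set of at most $t$ pairs from a $t$-set, which is impossible for $t\ge5$.

Hence $E\cap\widehat A\le\langle-1\rangle$. If $m=1$, then $2^{n-2}\mid k$, while $\nu_2(|H|)\le2n-1$, a contradiction. If $m=2$, then the elements of $\Omega$ acting as rotations on all $V_i$ form a group of order at least $z^t/2$, which meets $\widehat A$ in a cyclic group. So $z^{t-1}/2$ divides $k$, and \eqref{order} gives $3a(t-1)-3\le(a+2)t+a-3$. Thus $(2t-4)a\le2t$, which is false for $a\ge2$ and $t\ge5$.
\end{proof}

\subsection{Field extension, subfield and symplectic-type subgroups}

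\begin{lemma}\label{fields}
$H$ is not of type $\Sp_{n-2}(q)$ or $\GL_{n/2}$, and does not belong to $\C_3$, $\C_5$ or $\C_6$.
\end{lemma}
\begin{proof}
For type $\Sp_{n-2}(q)$, and for $\C_5$ apart from the types $\Or_4^+(q)$ and $\GU_3(2)$, the group $L_v$ is almost simple with classical socle, so Corollary~\ref{one} applies. For type $\GU_1(q^n)$, a prime in $\ppd(p,2nf)$ gives a normal cyclic Sylow subgroup of $H$, against Lemma~\ref{affine}(b). We divide the rest into four cases.

\smallskip
\noindent{\bf Case 1.} $H$ has one of the following types, where the last row excludes $\Or_4^+(q^b)$.
\[
\begin{array}{llll}
\toprule
\text{Type}&T&F&c\\
\midrule
\GL_m(q^2)\text{ in a unitary group}&\PSL_m(q^2)&2f&(m,q^2-1)(q-1)\\
\GU_m(q^b),\ m\ge2&\PSU_m(q^b)&bf&(m,q^b+1)(q^b+1)/(q+1)\\
\GL_m^\epsilon(q)\text{ in an orthogonal group}&\PSL_m^\epsilon(q)&f&(m,q-\epsilon)(q-\epsilon)\\
\Or_m^\epsilon(q^b)&\PO_m^\epsilon(q^b)&bf&4\\
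\bottomrule
\end{array}
\]
In each row $H^{(\infty)}$ is quasisimple with quotient $T$, the order of $H$ divides $2Fc|T|$, and $c$ divides $|T|$. By \eqref{small}, $T\ne\PSL_2(4)$, so Lemma~\ref{num}(c) gives $(2F)_r<|T|_r$ for all $r\in\pi(T)$. Now Lemma~\ref{full}(a) contradicts Corollary~\ref{one}.

\smallskip
\noindent{\bf Case 2.} $H$ has type $\Or_4^+(q^b)$ in $\C_3$, or type $\Or_4^+(q)$ in $\C_5$.

Here $H^{(\infty)}=K_1K_2$, with both simple quotients equal to $T=\PSL_2(q_1)$, where $q_1=p^F\ge4$. Also $|H|$ divides $16F|T|^2$. For odd $r\in\pi(T)$ we get $k_r<|T|_r$, so $r$ divides $|K_i\cap A|$ and $|K_i\cap B|$. These subgroups are proper by Lemma~\ref{two}, and $A\cap K_1K_2$ normalises each $K_i\cap A$. By Lemma~\ref{dickson}, either $q_1=9$ and $6^2\mid k$, or $q_1\ge7$ is a Mersenne prime and $(q_1+1)^2\mid k$. But $|H|_3=3^4$ in the first case, and $|H|_2\le16(q_1+1)^2$ in the second.

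\smallskip
In the remaining cases $n=r^a$ for a prime $r$, and $H$ has a normal subgroup $E=r^{2a}$ contained in $L_v$. For $\C_6$ in a unitary group, $|H|$ divides $2f|E||\Sp_{2a}(r)|$, where $2f\mid r-1$ if $r$ is odd and $f=1$ if $r=2$. For $\C_6$ in an orthogonal group, $r=2$, $a\ge3$, and $|H|$ divides $|E||\Or^+_{2a}(2)|$.

\smallskip
\noindent{\bf Case 3.} $H\in\C_6$ with $a=1$ or $n=4$, or $H$ has type $\GU_3(2)$ in $\C_5$.

If $a=1$, then $L_v/E$ is $\SL_2(r)$ or $\mathrm Q_8$, and $|H|_r\le r^4$. This group is transitive on the $1$-spaces of $E$, so $L_{uv}$ or $L_{vw}$ is irreducible by Lemma~\ref{basic}(d). If $n=4$, then $L_v/E$ is $\Alt_6$ or $\Sy_6$, and $|H|_2\le2^9$. Here $L_{uv}$ contains an element of order $5$, which is irreducible on $E$. In neither case does $E$ embed in $L_v/E$, contradicting Lemma~\ref{affine}(a).

\smallskip
\noindent{\bf Case 4.} $H\in\C_6$ with $a\ge2$ and $n\ne4$.

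Now $L_v/E$ has a quasisimple normal subgroup $S$, equal to $\Sp_{2a}(r)$ or $\Omega_{2a}^+(2)$. Its index is $1$ if $r$ is odd and at most $2$ otherwise. The order bounds above show that Lemma~\ref{full}(a) applies to $T=S/Z(S)$. The only such $T$ in $\mathcal E$ is $\Omega_8^+(2)$. There $|H|_5=25$, so $5\nmid k$, while every proper full subgroup has index divisible by $5$. Hence, by Lemma~\ref{full}(b), one of $L_{uv}$ and $L_{vw}$ covers $S$. As they are isomorphic, both do.

Since $S$ is irreducible on $E$ and $|L_{uv}|=|L_{vw}|$, these two groups both contain $E$ or both meet it trivially. In the first case $E=\mathbf O_r(L_{uv})=\mathbf O_r(L_{vw})$ is normalised by $g$, which is impossible.

In the second case $k$ is a power of $r$ divisible by $r^{2a}$. Then $6a\le2a+a^2+1$, so $a\ge4$. The group $P=A^{(\infty)}\cong S$ is normal in $A$, so $|P:P\cap B|$ divides $|A:D|=k$. By \cite{Gur}, $T$ has no proper subgroup of prime power index. Therefore $P\le B$, and $P=B^{(\infty)}=P^g$. This group is normal in $AB=H$, against Lemma~\ref{basic}(c).
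\end{proof}

\subsection{Stabilisers of tensor decompositions}

\begin{lemma}\label{tensor}
If $H\in\C_4\cup\C_7$, then $H$ has type $\Or_4^+(q)\otimes\Or_3(q)$.
\end{lemma}
\begin{proof}
If $H\in\C_7$, then $H$ has $t$ components, which it permutes as $\Alt_t$ or $\Sy_t$. Lemma~\ref{wreath} applies unless $t=2$ and $H$ fixes both factors. By \cite[Section 4.7]{KL}, the latter requires the factors to have dimension $m\equiv2\pmod4$, and so $m\ge6$.

Thus $H$ preserves both factors of $V=V_1\otimes V_2$, where $m=\dim V_1\ge m'=\dim V_2$. If $m=m'$ and $H\in\C_4$, then the type is $\Or_m^-(q)\otimes\Or_m^+(q)$, and we take $V_1$ of minus type. Suppose that the type is not $\Or_4^+(q)\otimes\Or_3(q)$. By \eqref{small}, $V_1$ then gives a quasisimple normal subgroup $K$ of $H$. Put $T=K/Z(K)$. Apart from type $\Or_m^-(q)\otimes\Or_m^+(q)$, the order of $H$ divides $c|T|^2$, where $c$ is as follows.
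\[
\begin{array}{llll}
\toprule
V_1&\text{unitary}&\text{symplectic}&\text{orthogonal}\\
\midrule
m>m'&2f(m,q+1)&2f&32f,\text{ or }4f\text{ if }m=4\\
m=m'&2f(m,q+1)^2&4f&64f\\
\bottomrule
\end{array}
\]
For the first row we use the embedding of the isometry group of $V_2$ in that of $V_1$. We have $c_r<|T|_r$ for all $r\in\pi(T)$, by Lemma~\ref{num}(c) and the following facts. In the unitary case $(q+1)^{m-1}$ divides $|T|$. In the orthogonal case $|T|_2$ is at least $8f_2$, $64f_2$ or $128f_2$ for $m=4$, $m=5$ or $m\ge6$ respectively. So $X_A$ and $X_B$ are full by Lemma~\ref{full}(a).

If $H\in\C_7$, this holds for both components. Lemmas~\ref{two} and~\ref{full}(b) then give $T\in\mathcal E$, which is false for $m\equiv2\pmod 4$ with $m\ge6$.

Let $H\in\C_4$. Then $T$ is not a section of $H/K$, so $K\le A$ or $K\le B$ would give $K^g=K$. Hence $X_A$ and $X_B$ are proper. For type $\Or_m^-(q)\otimes\Or_m^+(q)$, a prime $r\in\ppd(p,mf)$ satisfies $|H|_r=|T|_r$, so it divides $|X_A|$ and $|X_B|$. Lemma~\ref{fact}(c), applied to $H/C_H(K)$, shows that $T\cong\Alt_6$ and that $X_A$ and $X_B$ are full in this case too.

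By Lemma~\ref{full}(b), $T\in\mathcal E$ and $P_A^g\ne P_B$. If $T\cong\Alt_6$, then $H/K$ is soluble, against Corollary~\ref{one}. Otherwise $P_A$ and $P_B$ are quasisimple, with quotient $\SL_2(q^2)$ if $T=\Sp_4(q)$ and $\Omega_7(q)$ if $T=\PO_8^+(q)$. The distinct components $P_A^g$ and $P_B$ of $B$ commute, and the image of $P_B$ in $T$ has trivial centraliser. So $P_A^g$ lies in the factor $\Omega(V_2)$. This forces $T=\PO_8^+(q)$, $m'=7$ and $P_A^g=\Omega(V_2)$. But all composition factors of $\Omega(V_2)$ on $V$ have dimension $7$, whereas $P_A$ has one of dimension $1$ or $8$.
\end{proof}

\begin{lemma}\label{twelve}
$H$ does not have type $\Or_4^+(q)\otimes\Or_3(q)$.
\end{lemma}
\begin{proof}
Suppose that it does, so that $q$ is odd. If $q=3$, then the canonical frame of $V_2$ places $H$ inside a larger $\C_2$-subgroup. So $q\ge5$. Put $T=\PSL_2(q)$. Then $N=H^{(\infty)}=K_1\times K_2\times K_3\cong T^3$, where $K_3$ comes from $V_2$, and $|H|$ divides $16f|T|^3$.

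Since $N_G(K_1)$ involves $\PSp_6(q)$, the group $H$ interchanges $K_1$ and $K_2$. By symmetry we may assume that $A$ does. Call an element of order $p$ \emph{quadratic} if its Jordan blocks on $V$ have size at most $2$. The quadratic elements of $L_v$ are the elements of order $p$ in $K_1\cup K_2$, and $g$ maps those in $A$ onto those in $B$.

Let $Y=A\cap K_1K_2$, and let $X$ be its projection to $K_1$. Then $|T:X|^6$ divides $16f|T|^3$. Hence every odd prime in $\pi(T)$ divides $|X|$. If $q\ge7$ is a Mersenne prime, then $q+1$ does not divide $|T:X|$. By Lemma~\ref{dickson}, either $X=K_1$, or $q=9$ and $X\cong\Alt_5$. If $Y=K_1K_2$, then $g$ normalises this group, since the quadratic elements generate it. Two cases remain.

Suppose that $Y\cong T$ is diagonal. Then the projection of $A\cap N$ to $K_3$ has index $i$ with $i^3\mid16f$, so $i=1$. As $Y$ is self-normalising in $K_1K_2$, we get $A\cap N=Y\times K_3$. So $A$ and $B$ have no quadratic elements. Of the two commuting copies $Y^g$ and $K_3^g$ of $T$ in $N$, one is a factor $K_i$, and it must be $K_3$. Since $K_3^g\ne K_3$, we have $Y^g=K_3$. But elements of order $p$ have Jordan type $(3^3,1^3)$ in $Y$ and $(3^4)$ in $K_3$.

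Suppose that $q=9$ and $X\cong\Alt_5$. As $k_3\le9$, we have $Y\cong\Alt_5\times\Alt_5$. This group is generated by the quadratic elements of $A$, and it follows that $B\cap K_1K_2=Y^g$. These subgroups account for all of $k_3$, so the projections of $A\cap N$ and $B\cap N$ to $K_3$ contain Sylow $3$-subgroups. By Lemma~\ref{basic}(d) they do not both lie in Borel subgroups, so one of them is $K_3$. Hence $\Alt_6$ is a composition factor of both $A$ and $B$. Then $K_3$ is the unique subgroup isomorphic to $\Alt_6$ in each of $A\cap N$ and $B\cap N$, and $K_3^g=K_3$. This contradicts Lemma~\ref{basic}(c).
\end{proof}

\subsection{Groups containing a triality}\label{triality}
Let $L=\PO_8^+(q)$, and suppose that $G$ contains a triality. By Kleidman \cite{Kl} (see also \cite[Table 8.50]{BHR}), $L_v$ is one of the following, where $d=(2,q-1)$:
\begin{enumerate}
\item[(i)] an almost simple group with socle of Lie type;
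\item[(ii)] the stabiliser of a totally singular $2$-space;
\item[(iii)] a subgroup of type $\Or_2^\pm(q)\wr\Sy_4$ or $\Or_4^+(q)\wr\Sy_2$;
\item[(iv)] the parabolic subgroup $P_{1,3,4}$;
\item[(v)] a subgroup of type $\GL_3^\epsilon(q)\times\GL_1^\epsilon(q)$;
\item[(vi)] $(\mathrm D_{2(q^2+1)/d})^2.2^2$;
\item[(vii)] $2^{3+6}{:}\PSL_3(2)$, with $q=p$ odd.
\end{enumerate}

\begin{lemma}\label{tri}
None of the cases {\rm(i)--(vii)} occurs.
\end{lemma}
\begin{proof}
Cases (i)--(iii) are excluded by Corollary~\ref{one}, Lemma~\ref{par} and Subsection~\ref{decomp}. In case (vi), a prime in $\ppd(p,4f)$ gives a normal Sylow subgroup forbidden by Lemma~\ref{affine}(b).

In case (iv), let $s_1,\dots,s_4$ be the simple reflections, with $s_2$ at the central node. The arcs form one $L$-orbit, which corresponds to a double coset $\langle s_2\rangle x\langle s_2\rangle$ in the Weyl group, with $x$ of minimal length. This orbit is $G$-invariant, so the symmetry of order $3$ of the Dynkin diagram fixes $x$. Hence $x$ lies in the dihedral group generated by $s_2$ and $s_1s_3s_4$. By minimality, its reduced word in these two generators begins and ends with $s_1s_3s_4$. So $x^2=1$ and the orbit is self-paired, contrary to antisymmetry.

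In case (v), $L_v=N_L(K)$, where $K\cong\SL_3^\epsilon(q)$ acts naturally on a nondegenerate $6$-space $U$ and trivially on $U^\perp$. Take $r\in\ppd(p,3f)$ if $\epsilon=+$, and $r\in\ppd(p,6f)$ if $\epsilon=-$. The Sylow $r$-subgroups of $H$ are cyclic and lie in $K$. So $A$ contains a subgroup $R$ of order $r$, and $R^g$ is $K$-conjugate to $R$. Thus $g\in N_L(R)K$.

Now $[V,R]=U$, and $R$ generates the algebra $\F_{q^3}\times\F_{q^3}$ or $\F_{q^6}$ on $U$. This algebra has a unique $2$-dimensional unital subalgebra, whose centraliser in $\Or(U)$ has derived group $K$. Hence $N_L(R)$ normalises $K$, and $g\in L_v$, a contradiction.

In case (vii), let $Q=\mathbf O_2(L_v)$. Elements of order $7$ act on $Q$ without nontrivial fixed points. As $|H|_7=7$, both $L_{uv}$ and $L_{vw}$ contain such elements. By Lemma~\ref{basic}(d), their images in $\PSL_3(2)$ do not both normalise Sylow $7$-subgroups. So one image is $\PSL_3(2)$, and then both are, since $L_{uv}\cong L_{vw}$.

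Thus $k=|Q:Q\cap A|$ is a power of $8$, and $|H|_2\le2^{15}$ gives $k=8$. The group $N_Q(Q\cap A)$ is strictly larger than $Q\cap A$ and is also invariant under an element of order $7$, so it equals $Q$. Hence $Q\cap A=\mathbf O_2(L_{uv})$ is normal in $QA=H$. Likewise its image $\mathbf O_2(L_{vw})$ under $g$ is normal in $H$. This contradicts Lemma~\ref{basic}(c).
\end{proof}

\medskip\noindent
\emph{Proof of Theorem \ref{main}.}
If $s\ge3$, then Hypothesis~\ref{hyp} holds. By Lemma~\ref{tri}, $G$ contains no triality, so $H$ lies in one of the classes $\C_1,\dots,\C_7$. Lemmas~\ref{par}--\ref{fields}, together with the opening of Subsection~\ref{decomp}, exclude $\C_1$, $\C_2$, $\C_3$, $\C_5$ and $\C_6$. Lemmas~\ref{tensor} and~\ref{twelve} exclude $\C_4$ and $\C_7$. \qed

\medskip\noindent
\emph{Proof of Theorem \ref{all}.}
Every simple group of Lie type is isomorphic to a linear, symplectic or exceptional group, or to a group in Theorem~\ref{main}. So (a) follows from that theorem and \cite{GLX19,CGP25,CGP23,YC,CY}.

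Let $s\ge3$. By \cite[Theorem 3.1]{P}, $G$ has no regular normal subgroup, and by \cite[Theorem 1.2 and Corollary 1.4]{GX} it is not of diagonal type. So $G$ is almost simple or of product action type. By \cite[Corollary 1.5]{GX}, $\Gamma\cong\Sigma^m$ for some $(K,s)$-arc-transitive digraph $\Sigma$ with $K$ primitive and almost simple. Part (a) and \cite{Alt,YFX} leave only the four socles in (b).

For these groups $|K|_2\le2^{46}$, and $|K|_r\le r^{20}$ for every odd prime $r$; see \cite{Atlas}. By Lemma~\ref{graph}(a), the valency of $\Sigma$ is divisible by $4$ or by an odd prime, and its $s$th power divides $|K|$. Hence $s\le23$, which proves (c). \qed

\end{document}
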